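\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\so}{\mathscr O}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sN}{\mathscr N}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gm}{\mathfrak m}
\newcommand{\go}{\mathfrak o}
\newcommand{\oR}{\overline R}
\newcommand{\Acr}{\mathbf A_{\rm cr}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\CA}{\operatorname{CA}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\can}{{\rm can}}
\newcommand{\kr}{^{\bullet}}
\newcommand{\hsum}{\widehat{\bigoplus}}

\begin{document}
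\title[Syntomic complexes and nearby cycles]{Syntomic complexes and $p$-adic nearby cycles:\\ a short proof with uniform constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez and Nizio\l\ proved that the Fontaine--Messing period map of a semistable scheme is an isomorphism up to bounded torsion in degrees at most the twist $r$. We give a short proof, which shows that the kernel is killed by $p^{15r}$ and the cokernel by $p^{3r}$, for every base field and every prime. It rests on an explicit subcomplex of the syntomic complex, the Cartier isomorphism, and almost purity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a complete discrete valuation ring $\so_K$ of mixed characteristic $(0,p)$. We write $K$ for its fraction field, $\varpi$ for a uniformizer, $e$ for the absolute ramification index and $k$ for the residue field, assumed perfect. Put $W=W(k)$ and $K_0=W[\frac1p]$.

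\subsection{Statement of the results}
\subsubsection{The period map}
Let $X$ be an $\so_K$-scheme which, \'etale locally, is \'etale over a ring
$$R_\Box=\so_K[X_1^{\pm1},\dots,X_a^{\pm1},X_{a+1},\dots,X_{d+1}]/(X_{d+1}X_{a+1}\cdots X_{a+b}-\varpi^h),\qquad h\geq1,$$
with the log-structure given by the special fiber and the divisor $X_{a+b+1}\cdots X_d=0$. This covers semistable schemes and their base changes. Let $i:X_0\to X$ be the special fiber and $j:X_\tr\to X$ the open set on which the log-structure is trivial. Let $\mathscr S_n(r)_X$ be the fiber of $p^r-\varphi$, mapping the $r$-th step of the filtration of absolute log-crystalline cohomology modulo $p^n$ to the whole. The period map of Fontaine--Messing, Kato and Tsuji \cite{FM,K3,Ts} relates it to $p$-adic nearby cycles.\footnote{We normalize the map as in \cite{Ts}; see \S\ref{FMsec}. In particular $\Z_p(r)'=\frac1{p^ss!}\Z_p(r)$, with $s=\lfloor r/(p-1)\rfloor$. The factor $s!$ is omitted in \cite{CN}. Such conventions involve only factors $p^{O(r)}$ and affect only the numerical constants.}

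\begin{theorem}\label{main}
For $n\geq1$ and $0\leq q\leq r$, the period map
$$\alpha^{\rm FM}_{r,n}:\ \mathscr H^q(\mathscr S_n(r)_X)\to i^*R^qj_*\Z/p^n(r)'_{X_\tr}$$
has kernel killed by $p^{15r}$ and cokernel killed by $p^{3r}$.
\end{theorem}

This contains both parts of the main theorem of Colmez and Nizio\l\ \cite[Theorem 1.1]{CN}. Their exponent is $Nr+c_p$ if $K$ has enough roots of unity, and $N(e,p,r)$ in general. We are not aware of an earlier bound that is explicit and independent of~$K$.

For small twists, the comparison goes back to Kato, Kurihara and Tsuji \cite{K1,K3,Ku,Ts2}, and over $\overline K$ to Tsuji \cite{Ts}. Those proofs depend on the computation of nearby cycles by symbols \cite{BK,Hy}. The proof in \cite{CN} exchanges the Kummer Frobenius for the cyclotomic one, passes from a connection to a $(\varphi,\Gamma)$-module by a Lazard isomorphism, and reaches a general $K$ by Galois descent. It was extended to coefficients in \cite{Ab}. None of these steps occurs below, and we use no result of \cite{CN}.

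\subsubsection{The local statement}
Let $R$ be the henselization along $p$, or the $p$-adic completion, of an \'etale $R_\Box$-algebra with nonempty connected special fiber. It is a normal domain. Let $G=G_R$ be the fundamental group of $R[1/pX_1\cdots X_d]$, and $\oR$ the normalization of $R$ in the universal cover. We represent the syntomic cohomology of $R$ by a \v Cech--Alexander complex $\Syn(R,r)$.

\begin{theorem}\label{local}
There are a subcomplex $Z(R,r)\subset\Syn(R,r)$ and morphisms
$\beta_n:Z(R,r)/p^n\to{\rm R}\Gamma(G,\Z/p^n(r))$ such that:

{\rm(i)} the cohomology of $\Syn(R,r)/Z(R,r)$ is killed by $p^{6r}$;

{\rm(ii)} $H^q(\beta_n)$ is bijective for $q\leq r$ and injective for $q=r+1$;

{\rm(iii)} on $Z(R,r)/p^n$, the local period map is $p^r\beta_n$ followed by the natural map $\Z/p^n(r)\to\Z/p^n(r)'$.
\end{theorem}

\subsection{Sketch of the proof}
\subsubsection{The three steps}
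Write $\so_K=W[[u]]/(E)$. Inside the cosimplicial divided power envelope $D\kr$ that computes crystalline cohomology we exhibit a subring $B\kr$, with an explicit basis, in which $E$ has no divided powers. The complex $Z(R,r)$ is built from $B\kr$. Frobenius is contracting on a large part of $D\kr/B\kr$, and this gives (i) (\S\ref{isogsec}).

Unlike $D\kr/p$, the ring $B\kr/p$ has no $u$-torsion. Allowing poles in $u$ gives a chain
$$Z(R,r)/p=Z_0\subset Z_1\subset Z_2\subset\cdots\subset Z_\infty .$$
The quotients $Z_i/Z_{i-1}$ are computed by de Rham complexes in characteristic $p$ in which $E$ no longer appears. The Cartier isomorphism shows that they have no cohomology in degrees $\leq r$ (\S\ref{polesec}). This is where the truncation comes from, and why the ramification of $K$ plays no role.

Finally, $Z_\infty$ is a complex of Artin--Schreier type, so it is insensitive to perfection. After inverting $u$ and completing, the perfection of $B\kr/p$ is a ring of continuous cochains. Hence $Z_\infty$ computes Galois cohomology (\S\ref{galsec}), and (ii) follows.

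\subsubsection{Sources of the argument}
We use no prismatic cohomology, but several ideas come from there. The ring $B\kr$ is modelled on the Frobenius twist of the \v Cech nerve of the Breuil--Kisin log prism \cite{BS,Ko,DL}, and $Z(R,r)$ on the complex $\Z_p(r)$ of \cite{BMS}. The closest earlier result to (ii) is that of Bhatt and Mathew \cite[Theorem 1.8]{BM}, for regular schemes without log-structure, which extends \cite[\S10]{BMS}. From them we take the plan of working modulo $p$ and measuring the effect of inverting the prismatic ideal. Comparisons like (i), up to isogeny, are in \cite[\S6]{AMMN} and, rationally with log-structures, in \cite{BLMP}.

The generators in Lemma \ref{one} are essentially those of \cite{LW} and \cite[\S3]{AKN}. Their relation to divided powers is studied in \cite{LL,DL}. Reaching \'etale cohomology by perfection is the method of \cite[\S9]{BS}; see also \cite{DL}. The element $\lambda$ is a Frobenius twist of Kisin's \cite{Ki}, and its relation to $t$ is well known. The use of $\psi$ to lower the order of poles is familiar from \cite{CN}. Our contribution is the estimate of \S\ref{isogsec}, the filtration of \S\ref{polesec}, and an arrangement that lets all these ingredients be proved directly.

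\subsubsection{Notation and conventions}
We write $[C\to C']$ for a mapping fiber, and identify a cosimplicial group with its cochain complex. We put $x^{[i]}=x^i/i!$ and $i_+=\max(i,0)$. Continuous functions are denoted by $\sC(-,-)$, and $C(G,L)=\sC(G^{\bullet+1},L)^G$ is the complex of continuous cochains. In a $\mathbf Q$-algebra with an endomorphism $\varphi$, put $\delta(x)=(\varphi(x)-x^p)/p$. Then
\begin{equation}\label{delta}
\delta(xy)=\varphi(x)\delta(y)+\delta(x)y^p,\qquad \delta(x+y)=\delta(x)+\delta(y)-\sum_{0<i<p}\tfrac1p\tbinom pi x^iy^{p-i}.
\end{equation}

\section{Divided power envelopes and period rings}
This section sets up the rings and defines $Z(R,r)$. The only real computation is Lemma \ref{one}.

\subsection{Crystalline coordinates}
\subsubsection{The arithmetic variable}
Let $\gS=W[[u]]$, with $\varphi(u)=u^p$. Let $E(u)$ be the minimal polynomial of $\varpi$, multiplied by a unit so that $E(0)=p$. If $c\in\gS$ has $v_p(c(0))=1$, then $\delta(c)\in\gS^\times$. The $p$-adically completed PD-envelope of $(E)$ is
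$$S=\Big\{\sum_i c_i\,\frac{u^i}{\lfloor i/e\rfloor!},\ c_i\in W,\ c_i\to0\Big\}\subset K_0[[u]].$$
It is stable under $\delta$, and $\varphi(E)/p=\delta(E)+E^p/p$ is a unit of $S$. Put
$$\lambda=\prod_{l\geq1}\frac{\varphi^l(E)}p\in S^\times,\qquad\text{so that}\qquad\varphi(\lambda)=\frac{p}{\varphi(E)}\,\lambda .$$

Let $P\subset\Z^{d+1}$ be the monoid of those $(\nu_0,\dots,\nu_d)$ that satisfy
\begin{equation}\label{cone}
\nu_0\geq0,\qquad\nu_0+h\nu_j\geq0\ \ (a<j\leq a+b),\qquad\nu_j\geq0\ \ (j>a+b).
\end{equation}
With $X_0=u$ and $X_{d+1}=u^h/(X_{a+1}\cdots X_{a+b})$, we have $W[P]/E=R_\Box$. Let $A$ be the $(p,u)$-adically complete \'etale $W[P]$-algebra lifting $R/\varpi$. It is noetherian and flat over $\gS$, and $A/E=\widehat R$. It has a unique Frobenius lift with $\varphi(X^\nu)=X^{p\nu}$. Let $\Omega^q$ be the $q$-th exterior power of $\bigoplus_{j=0}^d\Z\,d\log X_j$; Frobenius acts on it by $p^q$.

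\subsubsection{\v Cech--Alexander complexes}
Let $D^m$ be the $p$-adically completed log-PD-envelope of $R$ in the $(m+1)$-fold product of $A$ over $W$. Let $\pi_0,\dots,\pi_m:A\to D^m$ be the structure maps; we view $D^m$ as an $A$-algebra through $\pi_0$. Put
$$V_{s,j}=\pi_s(X_j)/\pi_0(X_j),\qquad y_{s,j}=V_{s,j}-1\qquad(1\leq s\leq m,\ 0\leq j\leq d).$$
We recall the standard facts about these rings (\cite[\S6]{K2}, \cite[\S1]{Be}, \cite{BdJ}). We have $D^0=S\widehat\otimes_\gS A$, and the PD-filtration is
$$F^rD^m=\hsum_{I\in\mathbf N^{m(d+1)}}F^{r-|I|}D^0\cdot y^{[I]}.$$
The ring $D^0$ is torsion free and ${\rm gr}^jD^0=\widehat R\,E^{[j]}$. Hence $A\subset D^0$ and $A\cap F^jD^0=E^jA$. Let $\Omega\kr_{D^m}$ be the log de Rham complex of $D^m$. The filtered Poincar\'e lemma says that the natural projections
\begin{equation}\label{PL}
D\kr\longleftarrow{\rm Tot}(\Omega\kr_{D\kr})\longrightarrow D^0\otimes\Omega\kr
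\end{equation}
are filtered quasi-isomorphisms. They commute with $\varphi$, and the three complexes compute filtered log-crystalline cohomology, also modulo $p^n$. Put $\varphi_r=p^{-r}\varphi$ and
$$\Syn(R,r)=[F^rD\kr\xrightarrow{1-\varphi_r}p^{-r}D\kr].$$
Multiplying the second term by $p^r$ gives the usual form, with the map $p^r-\varphi$.

\subsection{A subring of the divided power envelope}
\subsubsection{One variable}
Extend $\varphi$ to $K_0[[u]][y]$ by $\varphi(1+y)=(1+y)^p$. In the subring $S\langle y\rangle=\bigoplus_iS\,y^{[i]}$, the element $\varphi(y)$ is divisible by $p$. So are $\varphi(y^{[i]})$ and $(y^{[i]})^p$ for $i\geq1$. Thus $S\langle y\rangle$ is stable under $\delta$ and contains $\varphi(y)/\varphi(E)$. Let $\gB\subset S\langle y\rangle$ be the smallest $\delta$-stable $\gS$-algebra containing $y$ and $\varphi(y)/\varphi(E)$.

\begin{lemma}\label{one}
The $\gS$-module $\gB$ has a basis $w_i=\sum_{j\leq i}s_{ij}y^{[j]}$, $i\geq0$, such that:

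{\rm(i)} $s_{ii}\in S^\times$, $s_{ij}\in F^{i-j}S$ and $s_{ij}(0)\in p^{i-j}W$;

{\rm(ii)} $\varphi(w_i)\in\varphi(E)^i\gB$.
\end{lemma}

\begin{proof}
Put $z=y/E$ and $x_l=\delta^l(z)$, so that $\gB=\gS[y,\varphi(x_0),\varphi(x_1),\dots]$. Give $x_l$ the weight $p^l$, and let $L_i$ be the $\gS$-span of the monomials in the $x_l$ of weight $\leq i$. Elements of $L_i$ have degree $\leq i$ in $y$. By \eqref{delta}, $\delta$ maps $L_i$ to $L_{pi}$, and turns a congruence modulo $L_{i-1}$ in $L_i$ into a congruence modulo $L_{pi-1}$. We claim that
\begin{equation}\label{rel}
x_l^p\equiv c_l\,x_{l+1}\mod L_{p^{l+1}-1},\qquad\text{with } c_l\in\varphi^{l+1}(E)\,\gS^\times.
\end{equation}
For $l=0$, this follows from $\varphi(E)x_1+\delta(E)x_0^p=\delta(y)\in L_{p-1}$. Given \eqref{rel}, apply $\delta$ to it. The left side gives $\sum_{i=1}^p\binom pip^{i-1}x_l^{p(p-i)}x_{l+1}^i$, which is congruent to $pg\,x_{l+1}^p$ for some $g\in\gS$. The right side gives $\varphi(c_l)x_{l+2}+\delta(c_l)x_{l+1}^p$. Since $pg-\delta(c_l)$ is a unit, we get \eqref{rel} for $l+1$.

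For $i=\sum i_lp^l$ written in base $p$, put
$$z_i=\prod_lx_l^{i_l},\qquad w_i=E^iz_i,\qquad i!_E=\prod_{l\geq1}\varphi^l(E)^{\lfloor i/p^l\rfloor}.$$
By \eqref{rel} and induction, first on the weight and then on the number of factors of a monomial, the $z_i$ span $\gS[x_0,x_1,\dots]$. Comparing top coefficients in \eqref{rel} shows that $w_i$ has degree $i$ in $y$ and leading coefficient in $\gS^\times/i!_E$.

Since $(1+y)^p=1+\varphi(E)\varphi(x_0)$, the elements $y^j\varphi(z_i)$ with $0\leq j<p$ span $\gB$. Such an element has degree $pi+j$. Its leading coefficient lies in $\gS^\times/(pi+j)!_E$, because $\varphi(E^i\,i!_E)=(pi+j)!_E$. So these elements form a basis of $\gB$, with one element in each degree. The identity
$$E^{p^{l+1}}x_{l+1}=\delta(E^{p^l}x_l)-\delta(E^{p^l})\varphi(x_l)$$
shows by induction that $w_{p^l}\in\gB$, hence that all $w_i\in\gB$. They have the same degrees as the basis just found, and the same leading coefficients up to units. Therefore they too form a basis. As $\varphi(z_i)\in\gB$, we have (ii).

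Legendre's formula gives $s_{ii}\in\gS^\times\,i!/i!_E\subset S^\times$. The ring $S[\frac1p][z]$ is $\delta$-stable, so it contains $z_i$. Hence $s_{ij}\in S\cap E^{i-j}S[\frac1p]\subset F^{i-j}S$. Finally, set $u=0$. Then $y=pz$ and $\varphi(z)\in pW[z]$, so $W\langle z\rangle$ is $\delta$-stable and contains the image of $z_i$. This gives $s_{ij}(0)\in p^{i-j}W$.
\end{proof}

\subsubsection{The complex $Z(R,r)$}
For $I=(I_{s,j})$, put $w_I=\prod w_{I_{s,j}}(y_{s,j})\in D^m$. By Lemma \ref{one}(i), the passage from the $y^{[I]}$ to the $w_I$ is triangular and invertible, and
\begin{equation}\label{filD}
F^rD^m=\hsum_IF^{r-|I|}D^0\cdot w_I .
\end{equation}
Let $B^m$ be the $(p,u)$-adic completion of $A\otimes_\gS\gB^{\otimes m(d+1)}$. It consists of the sums $\sum f_Iw_I$ with $f_I\in A$ tending to $0$ in the $(p,u)$-adic topology. Since $u$ is topologically nilpotent in $D^0$, it is a $\delta$-stable subring of $D^m$. From \eqref{filD} and $A\cap F^jD^0=E^jA$ we get
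\begin{equation}\label{filB}
B^m\cap F^rD^m=\hsum_IE^{(r-|I|)_+}A\cdot w_I,\qquad B^m\cap E^jD^m=E^jB^m .
\end{equation}
(Division by $E^j$ preserves null sequences in $A$, by the Artin--Rees lemma.)

\begin{lemma}\label{cosimp}
$B\kr$ is a cosimplicial subring of $D\kr$, and $\pi_s(\lambda)/\pi_0(\lambda)\in 1+uB^m$.
\end{lemma}

\begin{proof}
We have $y^p\equiv\varphi(y)\equiv0$ modulo $(p,u)\gB$, so the $y_{s,j}$ are topologically nilpotent in $B^m$. Thus the $V_{s,j}$ are units of $B^m$, and $\pi_s$, which factors through $A[[y_{s,0},\dots,y_{s,d}]]$ by \'etaleness, takes values in $B^m$. The difference $\pi_s\varphi(E)-\pi_0\varphi(E)$ is a multiple of $u^p\varphi(y_{s,0})$. Hence $\eta_s=\pi_s\varphi(E)/\pi_0\varphi(E)$ lies in $1+uB^m$, and so does $\pi_s(\lambda)/\pi_0(\lambda)=\prod_{l\geq0}\varphi^l(\eta_s)$.

The map attached to $f:[m]\to[m']$ commutes with $\delta$. It sends $\pi_0(A)$ to $\pi_{f(0)}(A)$ and $V_{s,j}$ to $V_{f(s),j}/V_{f(0),j}$, where $V_{0,j}=1$ and $y_{0,j}=0$. So it sends $\varphi(y_{s,j})/\varphi(E)$ to
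$$\eta_{f(0)}^{-1}V_{f(0),j}^{-p}\,\big(\varphi(y_{f(s),j})-\varphi(y_{f(0),j})\big)/\varphi(E)\in B^{m'}.$$
It also sends $u$ to a unit multiple of $u$. By continuity it maps $B^m$ into $B^{m'}$.
\end{proof}

So $M\kr=\lambda^rB\kr$ and $N\kr=M\kr\cap F^rD\kr$ are cosimplicial submodules of $D\kr$. In each degree,
$$\varphi_r(\lambda^rx)=\lambda^r\Phi(x),\qquad\text{where }\Phi=\varphi(E)^{-r}\varphi .$$
By \eqref{filB} and Lemma \ref{one}(ii), $\varphi_r(N\kr)\subset M\kr$. We define
$$Z(R,r)=[N\kr\xrightarrow{1-\varphi_r}M\kr]\subset\Syn(R,r).$$

\subsection{Period rings}
Put $R_\infty=R\otimes_{W[P]}W[P[\frac1p]]$. It is a union of rings of the same type as $R$, over the $\so_K[\varpi^{1/p^l}]$, whose special fibers are homeomorphic to that of $R$. So it is a normal domain. Its completion is perfectoid, and $R_\infty/\varpi=A_\perf/u$, where the subscript ``perf'' denotes $\varinjlim_\varphi(-/p)$. Embed $R_\infty$ in $\oR$ by choosing $p$-power roots of $\varpi,X_1,\dots,X_d$, and let $H\subset G$ be the subgroup fixing it.

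The completion of $\oR$ is perfectoid (see \cite[\S A1]{Ts}). Let $T$ be its tilt and $\Acr=\Acr(\oR)\supset W(T)$. Let $\so\subset T$ be the tilt of the completion of $\so_{\overline K}$. As usual, $\varepsilon=(1,\zeta_p,\dots)\in\so$, $\mu=[\varepsilon]-1$ and $t=\log[\varepsilon]$. The chosen roots define elements $X_j^\flat\in T$, with $X_0^\flat=\varpi^\flat$. By \'etaleness, $X_j\mapsto[X_j^\flat]$ extends uniquely to a map $\iota:A\to W(T)$ lifting $A\to\widehat{\oR}$. This map commutes with $\varphi$ and is fixed by $H$. We use it to view $u,E,\lambda$ in the period rings; thus $T/u=\oR/\varpi$.

Because $R_\infty$ is a domain, $G$ permutes the choices of roots transitively. Hence the formula $g(X_j^\flat)=\varepsilon^{c_j(g)}X_j^\flat$ identifies
$$Y:=G/H\quad\text{with}\quad\Z_p^{d+1}.$$
The word ``almost'' refers to the ideal generated by the $p$-power roots of $\varpi$, or of~$u$.

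\begin{lemma}\label{std}
{\rm(i)} Let $L$ be an $\oR$-module with a discrete semilinear action of $H$. Then $H^q(H,L)$ is almost zero for $q>0$. In particular, $R_\infty/\varpi\to(T/u)^H$ is an almost isomorphism.

{\rm(ii)} $T$ is integrally closed in $T[\frac1u]$, and $x\mapsto x-x^p$ is surjective on $T[\frac1u]$ with kernel $\Fp$.

{\rm(iii)} $t=\lambda\tau$ for some $\tau\in\mu W(\so)^\times$.
\end{lemma}

\begin{proof}
(i) We use almost purity in the following form (\cite{Sc,KL}; for rings that are not complete, \cite[Theorem 2.9]{DK}). If $R_1$ is normal and $p$-torsion free with perfectoid completion, then its normalization in a finite \'etale cover of $R_1[\frac1p]$ is almost finite \'etale over $R_1$. In particular the trace is almost surjective \cite[\S4.1]{GR}.

Let $R'\subset\oR$ be the normalization of $R_\infty$ in a finite Galois extension. Traces kill the higher cohomology of semilinear modules, so it suffices to show that ${\rm Tr}:R'\to R_\infty$ is almost surjective. Let $R_1$ be obtained from $R_\infty$ by formally adjoining $l$-th roots of $X_{a+b+1},\dots,X_d$, with $l$ prime to $p$. It is again normal with perfectoid completion. By Abhyankar's lemma \cite[XIII, 5.2]{SGA1}, for suitable $l$ the normalization $R_1'$ of $R'\otimes_{R_\infty}R_1$ is finite \'etale over $R_1$ after inverting $p$. The trace $R_1'\to R_1$ is then almost surjective, and the trace $R_1\to R_\infty$ is surjective because the degree is prime to $p$. Their composite factors through the trace of~$R'$.

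(ii) The ring $\oR$ is normal and henselian along $p$, and $\oR[\frac1p]$ is connected and simply connected. Finite \'etale algebras over $\oR[\frac1p]$, over $\widehat\oR[\frac1p]$ and over $T[\frac1u]$ form equivalent categories (\cite[\S5.4]{GR}, \cite[Theorem 7.9]{Sc}). This gives the second claim. The first holds because being integrally closed in the generic fiber is preserved by completion and by tilting \cite[Lemma 6.2]{Sc}.

(iii) Both $E$ and $\xi=\mu/\varphi^{-1}(\mu)$ generate the kernel of Fontaine's map $\theta$ on $W(\so)$, and both map to $p$ in $W(\overline k)$. So $E=\xi\eta$, for a unit $\eta$ mapping to $1$, and $\eta'=\prod_{l\geq1}\varphi^l(\eta)$ converges in $W(\so)^\times$. Then $\mu\lambda=\eta'\lim_l([\varepsilon]^{p^l}-1)/p^l=\eta't$.
\end{proof}

\section{Local syntomic computations}
We compare $Z(R,r)$ with $\Syn(R,r)$, and then compare $Z(R,r)/p$ with its localization at $u$. The Galois group plays no part in this section.

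\subsection{Removing the divided powers of $E$}\label{isogsec}
\begin{proposition}\label{isog}
For every $m$, the kernel of $1-\varphi_r:F^rD^m/N^m\to p^{-r}D^m/M^m$ is killed by $p^{2r}$ and its cokernel by $p^{4r}$. Hence Theorem \ref{local}{\rm(i)} holds.
\end{proposition}

\begin{proof}
Drop the index $m$ and divide by $\lambda^r$. The map becomes
$$1-\Phi:\ \sF\to p^{-r}D/B,\qquad\text{where }\sF=F^rD/(B\cap F^rD)\subset D/B .$$
Let $D'\subset D$ be the ring of sums $\sum_jx_j(E^p/p)^j$, with $x_j\in B$ tending $p$-adically to $0$, and put $Q=D'/B$. Note that $\varphi(E)\in pD'$. We prove three facts.

(a) \emph{$p^r(D/B)\subset\sF$.} Indeed, $D/F^rD$ is generated over $A$ by the $E^{[j]}w_I$ with $j+|I|<r$, and $v_p(j!)\leq r$ for these.

(b) \emph{$p^r\Phi(\sF)\subset Q$.} By \eqref{filD}, an element of $F^rD$ is a sum of terms $fE^{[j]}w_I$ with $j+|I|\geq r$ and with $f\in A$ tending $p$-adically to $0$. By Lemma \ref{one}(ii),
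$$p^r\Phi(E^{[j]}w_I)\in\frac{p^r}{j!}\,\varphi(E)^{j+|I|-r}B\subset\frac{p^j}{j!}D'\subset D'.$$

(c) \emph{$p^rQ\subset\sF$, and $1-\Phi$ is an automorphism of $p^rQ$.} Since $D'=B+(E^p/p)D'$, we have $pQ=E^pQ$. So $p^jQ=E^{pj}Q$ for all $j$, and this lies in $\sF$ for $j\geq r$. Since $\varphi(E^p/p)\in pD'$, we have $\varphi(D')\subset B+pD'$. For $j\geq r$ and $x\in D'$, it follows that
$$\Phi(E^{pj}x)=\varphi(E)^{pj-r}\varphi(x)\in B+p^{pj-r+1}D'\subset B+p^{j+1}D'.$$
Thus $\Phi(p^jQ)\subset p^{j+1}Q$, and it remains to see that $Q$ is $p$-adically complete. It is a quotient of a complete module, so only separatedness is in question. An element $x\in D'$ whose class lies in every $p^jQ$ satisfies $x\equiv x_j$ modulo $E^jD$ for suitable $x_j\in B$. By \eqref{filB}, $x_{j+1}-x_j\in E^jB$, so the $x_j$ converge $E$-adically to some $x'\in B$. Then $x-x'\in\bigcap_jE^jD=0$. This proves (c).

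Suppose that $x\in\sF$ and $x=\Phi(x)$. By (b), $p^{2r}x\in p^rQ$, and by (c) it is zero. Now let $x\in p^{-r}D/B$. By (a), $x'=p^{2r}x$ lies in $\sF$, and
$$p^{4r}x=(1-\Phi)(p^{2r}x')+p^{2r}\Phi(x').$$
The last term lies in $p^rQ$ by (b), hence in the image of $1-\Phi$ by (c).
\end{proof}

\subsection{Adding poles}\label{polesec}
By \eqref{filB}, $N\kr/p$ is a submodule of $M\kr/p$ containing $u^{er}M\kr/p$, and $M\kr/p$ has no $u$-torsion. The cosimplicial maps send $u$ to unit multiples of $u$. So we can form the increasing sequence of complexes
$$Z_i=[u^{-i}(N\kr/p)\xrightarrow{1-\varphi_r}u^{-pi}(M\kr/p)],\qquad i\geq0 .$$
We have $Z_0=Z(R,r)/p$. The union $Z_\infty$ is the fiber of $1-\varphi_r$ on $(M\kr/p)[\frac1u]$.

\begin{proposition}\label{poles}
For $i\geq1$ and $q\leq r$, we have $H^q(Z_i/Z_{i-1})=0$. Hence $H^q(Z_\infty/Z_0)=0$ for $q\leq r$.
\end{proposition}

\begin{proof}
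Consider the $p$-torsion free modules with logarithmic connection
$$L=u^{-i}A/u^{1-i}A,\qquad L'=u^{-pi}A/u^{p-pi}A .$$
There are two maps $L\to L'$: the Frobenius $\varphi$, and the map $\can$ induced by inclusion.

\emph{Step 1: removing $E$.} Let $\CA(L)$ be the \v Cech--Alexander complex of $L$ formed with the log-PD-envelopes of the diagonals of $A$. Thus $\CA(L)^m=\hsum_IL\,y^{[I]}$, filtered by $|I|$; similarly for $L'$. For a filtered complex $C$, put $\sN^rC=\sum_{j\leq r}p^{r-j}F^jC$.

Truncation of power series is a ring map $S\to W[u]/u^p$ which sends $\lambda$ to $1$. It induces $D\kr\to\CA(A/u^p)$. This map commutes with $\varphi$ and with the cosimplicial maps, since it does so on $A$ and on the $y_{s,j}$ and the target is torsion free. As the $s_{jj}$ are units, it restricts to an isomorphism $M\kr/u^p\simeq\CA(A/u^p)$.

By \eqref{filB}, $M\kr/N\kr$ has no $u$-torsion, so $N\kr/u$ injects into $M\kr/u=\CA(A/u)$. Its image is topologically spanned by the $p^{(r-|I|)_+}w_I|_{u=0}$. The condition on the constant terms in Lemma \ref{one}(i) shows that this is also the span of the $p^{(r-|I|)_+}y^{[I]}$. So $N\kr/u\simeq\sN^r\CA(A/u)$. Twisting by powers of $u$, we find
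$$Z_i/Z_{i-1}\simeq[\sN^r\CA(L)\xrightarrow{\can-\varphi_r}\CA(L')]/p .$$

\emph{Step 2: passage to differential forms.} The Poincar\'e lemma \eqref{PL} for $L$ connects $\CA(L)$ to $L\otimes\Omega\kr$ by two filtered quasi-isomorphisms, and likewise for $L'$, compatibly with $\can$ and $\varphi$. The three complexes involved have torsion free graded pieces. For such a complex $C$, the complex $\sN^rC$ is a successive extension of $F^rC$ and the $p^{r-j}{\rm gr}^jC$ with $j<r$. So the two maps remain quasi-isomorphisms on $\sN^r$. On all three complexes $\varphi$ is divisible by $p^j$ on $F^j$, because $\varphi(y)/p$ lies in the PD-ideal. So $\varphi_r$ is defined on each $\sN^r$, and we get a quasi-isomorphism
$$Z_i/Z_{i-1}\simeq[C\xrightarrow{\can-\varphi_r}(L'/p)\otimes\Omega\kr],\qquad C=\sN^r(L\otimes\Omega\kr)/p .$$
Division by $p^{(r-q)_+}$ identifies $C^q$ with $(L/p)\otimes\Omega^q$. For $q\leq r$, the map $\varphi_r$ then becomes $f\otimes\omega\mapsto f^p\otimes\omega$.

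\emph{Step 3: the Cartier isomorphism.} Put $\overline A=A/p$. By \'etaleness, $\overline A=k[P]\otimes_{\varphi,k[P]}\overline A$. So each $u^{-l}\overline A$ is graded by the classes $\nu\in(\Z/p)^{d+1}$ of the exponents of monomials. On the part of degree $\nu$, the de Rham differential is the exterior product with $\sum\nu_j\,d\log X_j$. This part is therefore acyclic if $\nu\neq0$, and has zero differential if $\nu=0$. Every linear form in \eqref{cone} takes the value $0$ or $1$ on the exponent of $u$. It follows that the part of degree $0$ of $u^{-l}\overline A$ is $\varphi(u^{-\lfloor l/p\rfloor}\overline A)$.

Let $\psi$ be the projection to degree $0$ followed by $\varphi^{-1}$. We have shown that
$$\psi:\ (L'/p)\otimes\Omega\kr\to\bigoplus_q(L/p)\otimes\Omega^q[-q]$$
is a quasi-isomorphism. We have $\psi\circ\can=0$, since $\lfloor i/p\rfloor\leq i-1$. By Step 2, $\psi\circ\varphi_r$ is the identity in degrees $\leq r$. So $Z_i/Z_{i-1}$ is quasi-isomorphic to the fiber of a map of complexes that is bijective in all degrees $\leq r$. Such a fiber has no cohomology in those degrees.
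\end{proof}

\section{Syntomic cohomology and Galois cohomology}\label{galsec}
We now define $\beta_n$, identify $Z_\infty$ with Galois cohomology, and compare with the period map.

\subsection{The map $\beta_n$}
For $g_0,\dots,g_m\in G$, the maps $g_s\iota:A\to W(T)$ agree modulo $\ker\theta$. So they define a map $D^m\to\Acr$, which sends $V_{s,j}$ to $[\varepsilon]^{c_j(g_s)-c_j(g_0)}$. Together these give a cosimplicial map
$$\rho:\ D\kr\to\sC(Y^{\bullet+1},\Acr)^G\subset C(G,\Acr),$$
compatible with $\varphi$ and the filtrations.

Since $E$ divides $[\varepsilon]^c-1$ for $c\in\Z_p$, the generators of $B^m$ are sent to functions with values in $W(T)$, continuous for the $(p,u)$-adic topology. So the same holds for all of $B^m$. By Lemma \ref{cosimp}, $\lambda^rW(T)$ is stable under $G$, with a continuous action. As $W(T)\cap F^r\Acr=E^rW(T)$, we obtain
$$\rho:\ Z(R,r)\to C(G,\overline Z),\qquad\overline Z=[\lambda^rE^rW(T)\xrightarrow{1-\varphi_r}\lambda^rW(T)].$$
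By Lemma \ref{std}(iii), $\Z_p(r)=\Z_pt^r$ lies in $H^0(\overline Z)$.

We will use the following remark twice. In a $u$-adically complete and $u$-torsion free $k[[u]]$-algebra, $\Phi$ maps $(u^c)$ into $(u^{pc-per})$. Therefore
\begin{equation}\label{contr}
1-\Phi\ \text{ is bijective on the ideal }(u^c)\text{ if }c>2er .
\end{equation}
Here $c$ may be fractional, if the algebra contains the corresponding root of $u$.

\begin{lemma}\label{AS}
The map $C(G,\Z/p^n(r))\to C(G,\overline Z/p^n)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By d\'evissage we may take $n=1$. Since $\varphi_r(t^r)=t^r$, we have $(1-\Phi)(\tau^rx)=\tau^r(x-x^p)$. By Lemma \ref{std}(ii), $1-\Phi$ is surjective on $T[\frac1u]$ with kernel $\Fp\tau^r$. If $(1-\Phi)(E^rx)=E^rx-x^p$ lies in $T$, then $x\in T$, as $T$ is integrally closed. So $\overline Z/p$ is a resolution of $\Fp(r)$. Its differential has a continuous section, since by \eqref{contr} it is a homeomorphism on an open subgroup.
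\end{proof}

We define $\beta_n$ as $\rho$ followed by the inverse of this quasi-isomorphism.

\subsection{Perfection and continuous functions}
Let $\go=\gS_\perf$. It is a valuation ring, and its maximal ideal $\gm$ is generated by the roots of $u$. The $\go$-algebra $\gB_\perf$ is torsion free, hence flat. Sending $1+y$ to $[\varepsilon]^c$, for $c\in\Z_p$, defines a map $\gB\to\sC(\Z_p,W(\so))$.

\begin{lemma}\label{mahler}
The induced map $\so/u\otimes_\go\gB_\perf\to\sC(\Z_p,\so/u)$ is an almost isomorphism.
\end{lemma}

\begin{proof}
Let $\mathscr B$ be the $u$-adic completion of $\so\otimes_\go\gB_\perf$. Give $\mathscr B[\frac1u]$ the norm $\|x\|=\inf\{|c|:\ c\in\so[\frac1u],\ x\in c\mathscr B\}$. Since $\mathscr B$ is perfect, $\|x^p\|=\|x\|^p$, so the norm equals the spectral radius. By \cite[Theorem 1.3.1]{Ber}, $\|x\|$ is then the maximum of $|\chi(x)|$ over the $\so$-algebra maps $\chi:\mathscr B\to\so_L$, where $L$ runs through the complete algebraically closed valued extensions of $\so[\frac1u]$.

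Each such $\chi$ is the evaluation at a point of $\Z_p$. Indeed, by the universal property of Witt vectors, its restriction to $\gB$ lifts uniquely to a ring map $\gB\to W(\so_L)$ commuting with $\varphi$. By uniqueness the lift is $\gS$-linear and sends $1+y$ to $[v]$, where $v=\chi(1+y)$. It is determined by $v$, since $W(\so_L)$ is a domain. Now $\varphi(E)$ divides $\varphi(y)$ in $\gB$, so $E$ divides $[v]-1$. This means that $v^\sharp=1$ in the untilt $W(\so_L)/E$, that is, $v\in\varepsilon^{\Z_p}$.

So $\mathscr B[\frac1u]\to\sC(\Z_p,\so[\frac1u])$ is an isometry. Its image is a closed subalgebra which contains the constants and separates points, since it contains $c\mapsto\varepsilon^c$. By the ultrametric Stone--Weierstrass theorem \cite{Kap}, such a subalgebra is everything. Hence $\gm\,\sC(\Z_p,\so)\subset\mathscr B\subset\sC(\Z_p,\so)$.
\end{proof}

For a flat $\go$-algebra $T'$, define its polar part by
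$$\pol(T')=T'[\tfrac1u]/u^{2er}\gm T'=\gm\otimes_\go\big(T'[\tfrac1u]/u^{2er}T'\big).$$
Put $\Lambda=\lambda^r\pol(T)$; this is a discrete $G$-module. By \eqref{contr} and the proof of Lemma \ref{AS}, the complex $[\Lambda\xrightarrow{1-\varphi_r}\Lambda]$ is a resolution of $\Fp(r)$.

\begin{proposition}\label{galois}
The map $\rho:Z_\infty\to C(G,[\Lambda\xrightarrow{1-\varphi_r}\Lambda])$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Fix $m$. The fiber of $1-\Phi$ does not change along the maps
$$(B^m/p)[\tfrac1u]\to B^m_\perf[\tfrac1u]\to\pol(B^m_\perf).$$
For the first map, this is because $\Phi$ is locally nilpotent on its kernel and cokernel. For the second, it follows from \eqref{contr}, since $B^m_\perf$ is a filtered colimit of $u$-adically complete rings without $u$-torsion.

Put $\gB^m=\gB_\perf^{\otimes m(d+1)}$. It is flat over $\go$, and $B^m_\perf/u=R_\infty/\varpi\otimes_\go\gB^m$. Set $g_0=1$ in the definition of $\rho$. By Lemma \ref{mahler}, we get an almost isomorphism
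$$T/u\otimes_\go\gB^m\to\sC(Y^m,T/u),$$
which is equivariant for $H$ acting trivially on $\gB^m$. By Lemma \ref{std}(i), the map
$$B^m_\perf/u\to{\rm R}\Gamma(H,\sC(Y^m,T/u))$$
is therefore an almost quasi-isomorphism. By d\'evissage and a direct limit, the same is true with $(-)[\frac1u]/u^{2er}$ in place of $(-)/u$. The functor $\gm\otimes_\go-$ is a filtered colimit of copies of the identity, and it kills almost zero modules. Applying it, and recalling that $H$ fixes $\lambda$, we obtain
$$\lambda^r\pol(B^m_\perf)\xrightarrow{\ \sim\ }{\rm R}\Gamma(H,\sC(Y^m,\Lambda))={\rm R}\Gamma(G,\sC(Y^{m+1},\Lambda)).$$
The last equality is Shapiro's lemma.

Two things follow. First, $Z_\infty$ maps quasi-isomorphically to the fiber of $1-\varphi_r$ on $\sC(Y^{\bullet+1},\Lambda)^G$. Second, $\sC(Y^{\bullet+1},\Lambda)$ is a resolution of $\Lambda$ by acyclic $G$-modules. So its inclusion in the resolution $\sC(G^{\bullet+1},\Lambda)$ induces a quasi-isomorphism on invariants.
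\end{proof}

\begin{proof}[Proof of Theorem \ref{local}{\rm(ii)}]
We must show that the cone of $\beta_n$ has no cohomology in degrees $\leq r$. By d\'evissage we may take $n=1$. Consider the commutative square
$$\begin{CD}
Z_0@>>>Z_\infty\\
@V\rho VV@VV\rho V\\
C(G,\overline Z/p)@>>>C(G,[\Lambda\to\Lambda]).
\end{CD}$$
Both lower terms receive compatible quasi-isomorphisms from $C(G,\Fp(r))$. By Proposition \ref{galois}, the cone of $\beta_1$ is therefore $Z_\infty/Z_0$. Proposition \ref{poles} concludes the proof.
\end{proof}

\subsection{Comparison with the Fontaine--Messing map}\label{FMsec}
Put $\Syn(\oR,r)=[F^r\Acr\xrightarrow{1-\varphi_r}p^{-r}\Acr]$. The local period map (\cite[\S3.1]{Ts}, recalled at the end of \cite[\S4]{CN}) is a composite
$$\widetilde\alpha^{\rm FM}_{r,n}:\ \Syn(R,r)/p^n\xrightarrow{\ \gamma\ }C(G,\Syn(\oR,r)/p^n)\xrightarrow{\ \sigma\ }C(G,\Z/p^n(r)'),$$
whose two factors are as follows.

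Let $F^r_p\Acr=\{x\in F^r\Acr:\ \varphi(x)\in p^r\Acr\}$. The fundamental exact sequence \cite[Theorem A3.26]{Ts} says that $[F^r_p\Acr\xrightarrow{1-\varphi_r}\Acr]$ is a resolution of $\Z_p(r)'$. The map $\sigma$ is induced by multiplication by $p^r$, from $\Syn(\oR,r)$ to this resolution.

Let $\mathbf D^m$ be the completed log-PD-envelope of $\oR$ in $\Acr\otimes A^{\otimes(m+1)}$. The map $\gamma$ is induced by
$$D^0\otimes\Omega\kr\to C(G,\mathbf D^0\otimes\Omega\kr)\xleftarrow{\ \sim\ }C(G,\Acr),$$
where the second arrow is a filtered quasi-isomorphism by the Poincar\'e lemma.

\begin{lemma}\label{same}
In the derived category, $\gamma$ is the map induced by $\rho$.
\end{lemma}

\begin{proof}
By the naturality of \eqref{PL}, we may replace the last diagram by
$$D\kr\to C(G,\mathbf D\kr)\xleftarrow{\ \sim\ }C(G,\Acr).$$
By the Eilenberg--Zilber theorem, we may replace the middle term by its diagonal, which is $\sC(G^{m+1},\mathbf D^m)^G$ in degree $m$. Given an element $f$ of this group, apply to $f(g_0,\dots,g_m)$ the $\Acr$-algebra map $\mathbf D^m\to\Acr$ defined by $(g_0\iota,\dots,g_m\iota)$. This is a cosimplicial retraction of the second arrow, compatible with $\varphi$ and the filtrations. Its composite with the first arrow is $\rho$.
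\end{proof}

\begin{proof}[Proof of Theorem \ref{local}{\rm(iii)}]
By Lemma \ref{same}, the restriction of $\gamma$ to $Z(R,r)/p^n$ factors as $\rho$ followed by the map induced by $\overline Z\subset\Syn(\oR,r)$. So it is $\beta_n$ followed by the map induced by $\Z_pt^r\subset\Syn(\oR,r)$. It remains to note that $\sigma$ sends $t^r$ to $p^rt^r\in\Z_p(r)'$.
\end{proof}

\begin{corollary}\label{cor}
For $q\leq r$, the kernel of $H^q(\widetilde\alpha^{\rm FM}_{r,n})$ is killed by $p^{15r}$ and its cokernel by $p^{3r}$.
\end{corollary}

\begin{proof}
Write $\alpha$ for this map, and consider $\kappa:H^q(Z(R,r)/p^n)\to H^q(\Syn(R,r)/p^n)$. Both complexes have torsion free terms before reduction, so the cone of the map between their reductions is $(\Syn(R,r)/Z(R,r))\otimes^L\Z/p^n$. By Theorem \ref{local}(i), the cokernel of $\kappa$ is killed by $p^{12r}$.

The index of $\Z_p(r)$ in $\Z_p(r)'$ divides $p^{2r}$. By parts (ii) and (iii) of Theorem \ref{local}, $\alpha\kappa$ is therefore $p^c$ times an isomorphism, with $c\leq3r$. This bounds the cokernel of $\alpha$. If $\alpha(x)=0$, write $p^{12r}x=\kappa(x')$. Then $p^cx'=0$, so $p^{15r}x=0$.
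\end{proof}

\section{Passage to nearby cycles}
\begin{proof}[Proof of Theorem \ref{main}]
We look at the stalk at a geometric point $x$ of $X_0$. Let $R$ run through the henselizations along $p$ of the affine \'etale neighborhoods of $x$ that have connected special fiber and are \'etale over a fixed $R_\Box$. Their colimit is the strict henselization $\so^{\rm sh}_{X,x}$. Put $U=\operatorname{Spec}(\so^{\rm sh}_{X,x})\times_XX_\tr$. By construction, the stalk of $\alpha^{\rm FM}_{r,n}$ is the colimit of the maps $H^q(\widetilde\alpha^{\rm FM}_{r,n})$, followed by
\begin{equation}\label{kpi}
\varinjlim_RH^q(G_R,\Z/p^n(r)')=H^q(\pi_1(U),\Z/p^n(r)')\to H^q_{\text{\rm\'et}}(U,\Z/p^n(r)').
\end{equation}
Achinger \cite[\S9]{Ac} proved that $U_{\overline K}$ is a $K(\pi,1)$ whenever $X$ is log-smooth over $\so_K$ with smooth generic fiber, as it is here. That is, every cohomology class of positive degree of a finite local system vanishes on some finite \'etale cover. Such a cover, and the vanishing of the class, descend to a finite extension of $K$. So $U$ is also a $K(\pi,1)$, and \eqref{kpi} is an isomorphism. The bounds of Corollary \ref{cor} pass to filtered colimits, and the theorem follows.
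\end{proof}

\end{document}
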